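\documentclass[11pt,leqno]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbf 1}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\KSp}{\mathbf{KSp}}
\newcommand{\KQ}{\mathbf{GW}}
\newcommand{\HH}{\mathbf H}
\newcommand{\HMW}{\mathbf H_{\mathrm{MW}}}
\newcommand{\HM}{\mathbf H_{\mathrm M}}
\newcommand{\HP}{\mathrm H\mathbb P}
\newcommand{\HGr}{\mathrm{HGr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cU}{\mathfrak U}
\newcommand{\cV}{\mathfrak V}
\newcommand{\cH}{\mathfrak H}
\newcommand{\tbo}{\widetilde{\mathrm{bo}}}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
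\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\bo}{bo}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}

\title{The Borel character from complex Bott periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\'eglise and Fasel on the Borel character, including the classification of rational stable symplectic operations and the formula for the character in terms of Borel classes. Ternary laws are replaced by an eigenvalue count on real symplectic bundles. The theorem of Ananyevskiy, Levine and Panin on the minus part of the rational sphere, on which the original proof rests, comes out of the same count.
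\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Characters in topology and in $\mathbb A^1$-homotopy}

The Chern character was born as a formula in Chern classes. Dold later explained why such a character exists for every cohomology theory: by Serre's finiteness theorem, a rational spectrum is a sum of spheres, and its homotopy groups tell which ones. From this point of view the isomorphism comes first and the formula afterwards.

Motivic spectra are rarely sums of spheres, even rationally. Moreover, following Morel, the rational sphere itself has two factors. The plus factor is rational motivic cohomology $\HM\QQ$, the target of the Chern character. The minus factor is governed by quadratic forms. Together they form rational Milnor--Witt motivic cohomology $\HMW\QQ$. We show that Dold's argument nevertheless applies to hermitian K-theory, and that the finiteness statement it requires for the minus factor follows from complex Bott periodicity.

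\subsection*{The Borel character}

Let $\KQ$, $\KSp\simeq\KQ(2)[4]$ and $\KGL$ be the rational spectra of hermitian, symplectic and algebraic K-theory. Let $p_m=p_m^++p_m^-$ be the $m$-th power sum of the Borel roots of a symplectic bundle, split into its plus and minus parts. For $m\geq0$, put
\begin{equation}\label{eq:theta}
\theta_m=
\begin{cases}
\dfrac{2}{(2m)!}\,p_m^+ & m \text{ even},\\[2ex]
\dfrac{2}{(2m)!}\,p_m^++\dfrac{1}{(-4)^k\,m!}\,p_m^- & m=2k+1.
\end{cases}
\end{equation}
The following is the main theorem of D\'eglise and Fasel \cite[\S4.4, \S5.1, \S5.5]{DF}.

\begin{thmi}[See Theorems \ref{thm:iso}, \ref{thm:operations} and \ref{thm:formula}]\label{thm:main}
Let $S$ be a quasi-compact and quasi-separated $\ZZ[1/2]$-scheme.
\begin{enumerate}
\item There is an isomorphism of ring spectra $\bo_t=(\bo_{2n})_{n\in\ZZ}$, compatible with base change, which fits in a commutative square
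$$
\xymatrix@C=22pt@R=16pt{
\KQ_S\ar[r]^-{\bo_t}\ar[d]_f &
\bigoplus_{n\text{ even}}\HMW\QQ_S(2n)[4n]\oplus\bigoplus_{n\text{ odd}}\HM\QQ_S(2n)[4n]\ar[d]\\
\KGL_S\ar[r]^-{\ch_t} & \bigoplus_{m\in\ZZ}\HM\QQ_S(m)[2m].
}
$$
Here $f$ is the forgetful map and the right-hand map projects each summand to its plus part.
\item If $S$ is the spectrum of $\ZZ[1/2]$ or of a field, then for all $n\in\ZZ$ the stable symplectic operations are given by
$$
\Hom_{\mathrm{St}}\big(KSp_0,H_{\mathrm{MW}}^{4n,2n}(-,\QQ)\big)
\simeq[\KSp_S,\HMW\QQ_S(2n)[4n]]
\simeq\begin{cases}\QQ & n\text{ even},\\ \GW(S)_\QQ & n\text{ odd}.\end{cases}
$$
The element $1$ corresponds to $\tbo_{2n}:=\bo_{2n-2}(2)[4]$. For $n$ even, projection to the plus part identifies this group with $[\KSp_S,\HM\QQ_S(2n)[4n]]$.
\item The maps $\tbo_0$ and $\tbo_2$ are given by the sequences $(\theta_0,\theta_2,\theta_4,\dots)$ and $(\theta_1,\theta_3,\theta_5,\dots)$, and the other $\tbo_{2n}$ are their translates under periodicity. Thus $\bo_t$ is the Borel character defined in \cite{DF}.
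\end{enumerate}
\end{thmi}

The proof contains one computation. A real symplectic bundle carries a complex structure $J$, unique up to homotopy, and that of a triple tensor product is $J_1\otimes J_2\otimes J_3$. Its eigenvalues show that, on real points, the bonding map of $\KSp$ sends a virtual complex bundle $v$ to $2(\bar v-v)$ times the square of the Bott class.

We use this twice. First, it determines the real realization of $\KQ$, and Nakayama's lemma then shows that the minus part of the rational sphere has no higher homotopy. It follows that the cells of $\KQ$ split off, which gives (1) and (2). Second, it produces the denominators in \eqref{eq:theta}, which gives (3).

\subsection*{Linked works}

In \cite{DF}, the character is assembled from unstable operations by Riou's method \cite{Riou}. Stabilizing them requires the ternary laws of Milnor--Witt cohomology, which depend on computations of Levine and Ananyevskiy and on an explicit decomposition of the cube of a symplectic plane bundle. Invertibility is then deduced from the Wood cofiber sequence on the plus part, and from the theorem of Ananyevskiy, Levine and Panin \cite{ALP} on the minus part. That theorem in turn relies on Ananyevskiy's determination of the operations and cooperations of Witt theory \cite{Ana17}. We use none of these results.

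Two other routes lead to the decomposition of $\KQ$. The minus part follows from Bachmann's comparison with real \'etale homotopy theory \cite{Bac}, and Kolderup, R\"ondigs and {\O}stv{\ae}r split rational hermitian K-theory over Dedekind schemes by computing its very effective slices \cite[Th.~5.7]{KRO}. Both pass through much stronger theorems, which are not needed here either.

Several ingredients below are borrowed. The inverse of the Borel character is the periodization map of \cite{DFJK19} and \cite[\S5]{DF}. The cell structure of quaternionic Grassmannians is due to R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{RSO}, after Panin and Walter. Proposition \ref{prop:real} is a weak form of the known relation between real Witt theory and $KO[1/2]$, which goes back to Brumfiel (see \cite[\S3]{Ron} and \cite{BH}); we prove it directly. The connectivity argument which ends the proof of Proposition \ref{prop:serre} is modelled on the last step of \cite{ALP}. Our contribution is to run that argument with the real realization as its only computational input, and to read the formula for the character from the same computation.

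The integral results of \cite{DF}, on ternary laws and on Milnor--Witt K-theory of fields, are separate from Theorem \ref{thm:main} and are not reproved.

\subsection*{Plan}

Section \ref{sec:real} contains the topological computation. Section \ref{sec:even} shows that spectra with cells in degrees $(4n,2n)$ split rationally. Section \ref{sec:borel} proves the three parts of Theorem \ref{thm:main} in turn.

\section*{Notation and conventions}

Put $B=\Spec\ZZ[1/2]$. Schemes are quasi-compact and quasi-separated over $B$. Regular schemes are noetherian, separated and finite dimensional, and smooth morphisms are separated of finite type. \emph{All spectra are rational}: $\SH(S)$ is the rational motivic stable $\infty$-category, with morphism groups $[-,-]_S$. It is compactly generated, with compact unit $\un$. Named spectra and maps over $S$ are pulled back from $B$, and the base is $B$ when none is indicated. Ring spectra are monoids in the homotopy category.

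The idempotents $e_\pm=(1\pm\langle-1\rangle)/2$ decompose each spectrum as $\E_+\oplus\E_-$. As in \cite{DF}, we set $\HMW\QQ=\un$. The identification of $H_{\mathrm{MW}}^{2n,n}(-,\QQ)$ with rational Chow--Witt groups \cite{DFJK21} plays no role in the proofs. We put $L=\Sigma^\infty\HP^1\simeq\un(2)[4]$ and write $L^n$ for its tensor powers. Here is the foundational material that we use.

\smallskip
\noindent(A) \underline{The geometric model} (\cite[Th.~1.2 and 12.3]{PW1}, \cite{ST}).
The quaternionic Grassmannian $\HGr(r,n)$ is the smooth affine scheme of non-degenerate rank $2r$ subbundles $\cU$ of $\cH^{\perp n}$, where $\cH$ is the trivial symplectic plane. Put $P_j=\{-j,\dots,j\}\times\HGr(j,2j)$, and let $\xi_j\in KSp_0(P_j)$ be $[\cU]+(i-j)[\cH]$ on the $i$-th component. The pointed space $P=\colim P_j$ represents $KSp_0$ on smooth schemes over a regular base. Let $u=[\cU]-[\cH]\in KSp_0(\HP^1)$, and let $u_1,u_2$ be its pullbacks to $\HP^1\times\HP^1$. Then
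\begin{equation}\label{eq:model}
\KSp\simeq\colim_r\ L^{-2r}\otimes\Sigma^\infty P,
\end{equation}
where the bonding map $s:\HP^1\wedge\HP^1\wedge P\to P$ represents $\xi\mapsto u_1u_2\xi$. We normalize the isomorphism $\KSp\simeq L\otimes\KQ$ so that $u:L\to\KSp$ corresponds to the unit.

\smallskip
\noindent(B) \underline{Products} (\cite[Th.~1.5]{PW1}, \cite{Ana16}).
The spectrum $\KQ$ is a commutative ring spectrum, with invertible periodicity class $\kappa=u_1u_2\in[L^2,\KQ]$. For $S$ regular,
$$
[\un,\KQ]_S=\GW(S)_\QQ,\qquad [L^{-1},\KQ]_S=KSp_0(S)_\QQ,
$$
and products of such classes are tensor products of forms, up to periodicity. The unit map sends $\langle a\rangle$ to the form $\langle a\rangle$. The forgetful map $f$ is a ring map. It sends $\xi\in KSp_0$ to $\beta^{-2}$ times the underlying class in $K_0$, where $\beta$ is the Bott element. In particular the class underlying $u$ is $\beta^2$, and $f(\kappa)=\beta^4$.

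\smallskip
\noindent(C) \underline{The plus part} (\cite[Cor.~14.2.14, Th.~16.2.13]{CD}, \cite{Riou}).
One has $\un_+=\HM\QQ$, and $[\un_+,\un_+(q)[p]]$ is the weight $q$ part of $K_{2q-p}(B)_\QQ$. The Chern character is a ring map with $\ch_m(\beta^i)=\delta_{mi}$.

\smallskip
\noindent(D) \underline{The minus part} (\cite{Mor05}, \cite{Mor12}).
Over a prime field $k$ of characteristic not $2$, the group $[\un_-[n],\un_-]_k$ is zero for $n<0$ and is $\W(k)_\QQ$ for $n=0$. One has $\un_-=\un[\eta^{-1}]$, so that $L_-\simeq\un_-[2]$. Over any field of characteristic not $2$, $\KQ_-$ represents Balmer's Witt groups \cite[Th.~6.5]{Ana16}. Hence $[\un_-[n],\KQ_-]_k$ is $\W(k)_\QQ$ if $4\mid n$ and zero otherwise \cite[Th.~1.5.22]{Bal}.

Since $\W(\mathbb F_p)$ is torsion, $\SH(\mathbb F_p)_-=0$. Localization and continuity then give $\SH(B)_-\simeq\SH(\QQ)_-$ (see \cite[\S2]{DFJK21}). So the preceding statements hold over $B$, with coefficient ring $\W(\QQ)_\QQ=\QQ$.

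\smallskip
\noindent(E) \underline{Real realization} (for the construction, see e.g.\ \cite[\S10]{Bac}).
The functor $X\mapsto X(\RR)$ extends to motivic spaces. It induces a symmetric monoidal, colimit-preserving functor $\real$ from $\SH(B)$ to rational topological spectra. As $\real\langle-1\rangle=-1$, one has $\real\E=\real\E_-$.

\section{Real points of symplectic K-theory}\label{sec:real}

\subsection{Triple products}

\begin{num}\label{num:affine}
Let $X$ be a noetherian affine scheme. Then every $\xi\in KSp_0(X)$ is the pullback of some $\xi_j$ along a morphism of schemes $X\to P_j$. Indeed, a symplectic bundle $(V,\omega)$ is an orthogonal summand of the hyperbolic bundle $(V,\omega)\perp(V,-\omega)$, hence of some $\cH^{\perp N}$. So on each connected component, $\xi=[\cV]-k[\cH]$ with $\cV\subset\cH^{\perp N}$. After adding copies of $\cH$, both $\cV$ and its complement have rank $2j$, with $j$ as large as we wish.
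\end{num}

\begin{num}\label{num:complex}
A complex structure $J$ on a real symplectic bundle $(V,\omega)$ over a manifold is \emph{compatible} if $\omega(-,J-)$ is symmetric and positive definite. Such structures exist and form a contractible space. For $X$ smooth affine over $B$, we get an additive map
$$
KSp_0(X)\to KU^0(X(\RR)),\qquad \xi\mapsto\xi^c.
$$
Since $U(n)\subset\Sp_{2n}(\RR)$ is a homotopy equivalence, so is the inclusion of the complex Grassmannian $\mathrm{Gr}_r(\CC^n)$ in
$$
\HGr(r,n)(\RR)=\Sp_{2n}(\RR)/\big(\Sp_{2r}(\RR)\times\Sp_{2n-2r}(\RR)\big),
$$
and $\cU^c$ restricts to the tautological bundle. Thus $P(\RR)\simeq\ZZ\times BU$. By \ref{num:affine}, the map $X\to P$ classifying $\xi$ realizes to the map classifying $\xi^c$. Moreover $\HP^1(\RR)\simeq S^2$, and $x=u^c$ is the Bott class. Its complex conjugate is $\bar x=-x$.
\end{num}

\begin{lm}\label{lm:triple}
Let $X$ be smooth affine over $B$, let $\xi\in KSp_0(X)$ and put $v=\xi^c$. Then on the real points of $\HP^1\times\HP^1\times X$,
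$$
(u_1u_2\xi)^c=2\,x_1x_2\,(\bar v-v).
$$
\end{lm}

\begin{proof}
Let $V_1,V_2,V_3$ be real symplectic bundles with compatible complex structures $J_1,J_2,J_3$. The endomorphism $J=J_1\otimes J_2\otimes J_3$ of their real tensor product has square $-1$. It is compatible, because a tensor product of positive definite forms is positive definite. The resulting complex bundle is the $i$-eigenbundle of $J$ in the complexification. Now $V_k\otimes_\RR\CC=V_k\oplus\bar V_k$, where $J_k$ acts by $i$ and $-i$. Since $i^3=-i$, the $i$-eigenbundle of $J$ is
\begin{equation}\label{eq:triple}
\bar V_1V_2V_3\ \oplus\ V_1\bar V_2V_3\ \oplus\ V_1V_2\bar V_3\ \oplus\ \bar V_1\bar V_2\bar V_3 .
\end{equation}
This expression is additive in each variable, so it applies to virtual bundles. Substitute $x_1,x_2,v$ and use $\bar x_k=-x_k$.
\end{proof}

\subsection{The realization of hermitian K-theory}

\begin{prop}\label{prop:real}
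The group $\pi_n\real\KQ$ is $\QQ$ if $4\mid n$, and zero otherwise.
\end{prop}

\begin{proof}
By \eqref{eq:model} and \ref{num:complex}, $\real\KSp$ is the rationalization of the prespectrum with spaces $\ZZ\times BU$ and bonding map $s(\RR)$. Hence
$$
\pi_n\real\KSp=\colim_r\ \widetilde{KU}{}^0(S^{n+4r})_\QQ .
$$
A map from a sphere to $P(\RR)$ factors through some $P_j(\RR)$. So Lemma \ref{lm:triple}, applied to $\xi_j$, shows that the transition maps are $v\mapsto2x_1x_2(\bar v-v)$. By Bott periodicity the groups vanish for odd spheres, and $\widetilde{KU}{}^0(S^{2m})$ is free on $x_1\cdots x_m$, on which conjugation acts by $(-1)^m$. In these bases the transition map is $-4$ for $m$ odd and $0$ for $m$ even. The colimit is therefore $\QQ$ if $n\equiv2\pmod4$ and zero otherwise. Finally, $\real\KSp=(\real\KQ)[2]$.
\end{proof}

\section{Even spectra}\label{sec:even}

\subsection{Cells}

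\begin{df}
The class of \emph{even} spectra is the smallest class in $\SH(B)$ which contains all $L^n$, $n\in\ZZ$, and is closed under extensions, retracts and sequential colimits.
\end{df}

Tensor products of even spectra are even. The next lemma is \cite[Prop.~3.1]{RSO} with the degrees of the cells recorded.

\begin{lm}\label{lm:cells}
The spectra $\Sigma^\infty\HGr(r,n)_+$, $\Sigma^\infty\HP^\infty$, $\Sigma^\infty P$, $\KSp$ and $\KQ$ are even.
\end{lm}

\begin{proof}
Let $T(r,n,m)$ be the Thom spectrum of $\cU^{\oplus m}$ over $\HGr(r,n)$. If $r=0$ or $r=n$, it is $L^{rm}$. Otherwise, by \cite[Th.~4.1 and 5.1]{PW2}, $\HGr(r,n)$ contains a closed subscheme $N$ with the following properties. It is a vector bundle over $\HGr(r,n-1)$, and both its normal bundle and $\cU|_N$ are pulled back from the tautological bundle. Its complement is joined to $\HGr(r-1,n-1)$ by a zigzag of affine bundles, along which $\cU$ becomes $\cU\oplus\mathcal O^2$. Homotopy purity gives a cofiber sequence
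$$
L^m\otimes T(r-1,n-1,m)\to T(r,n,m)\to T(r,n-1,m+1).
$$
By induction on $n$, all $T(r,n,m)$ are even. The first case is $m=0$. The others follow by taking sums, retracts, colimits and twists by $L$, using \eqref{eq:model}.
\end{proof}

\subsection{The minus part of the sphere}

\begin{prop}\label{prop:serre}
The group $[\un_-[n],\un_-]$ is $\QQ$ for $n=0$, and zero otherwise.
\end{prop}

\begin{proof}
Consider the ring spectrum $A=\map(\un_-,\un_-)$ and the $A$-module $M=\map(\un_-,\KQ_-)$. By (D), $A$ is connective with $\pi_0A=\QQ$. Realization gives a ring map $A\to\QQ$. Let $I$ be its fiber. We have to show that $I=0$.

For $\E$ in $\SH(B)_-$, realization induces a natural map
$$
\map(\un_-,\E)\otimes_A\QQ\to\real\E .
$$
It is an equivalence for $\E=\un_-$, and both sides are exact and preserve colimits. As $L_-\simeq\un_-[2]$, it is an equivalence for the minus part of every even spectrum. In particular $M\otimes_A\QQ\simeq\real\KQ$.

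The map $\pi_*M\to\pi_*\real\KQ$ is a morphism of graded rings. By (B) and (D), its source is a Laurent polynomial ring over $\QQ$ on a class of degree $4$. By Proposition \ref{prop:real} its target is non-zero, so the map is injective. By the same proposition, source and target have the same dimension in each degree. Therefore
$$
M\to M\otimes_A\QQ\quad\text{is an equivalence of $A$-modules.}
$$
This says first that $M\otimes_AI=0$. It also says that $M$ is obtained by restriction of scalars from a $\QQ$-module with non-zero $\pi_0$, so that the $A$-module $\QQ$ is a retract of $M$. Hence $\QQ\otimes_AI=0$. If $I$ were non-zero, it would have a lowest non-zero homotopy group $\pi_nI$. Since $A$ is connective, we would get
$$
0=\pi_n(\QQ\otimes_AI)=\QQ\otimes_{\pi_0A}\pi_nI=\pi_nI,
$$
a contradiction.
\end{proof}

\subsection{Splitting}

\begin{num}
For either sign and all $a,b\in\ZZ$, we now have
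\begin{equation}\label{eq:vanishing}
[L^a_\pm,L^b_\pm]=\begin{cases}\QQ & a=b,\\ 0 & a\neq b,\end{cases}
\qquad\qquad [L^a_\pm,L^b_\pm[1]]=0 .
\end{equation}
For the minus sign this is Proposition \ref{prop:serre}. For the plus sign it follows from (C), because $K_0(B)=\ZZ$ has weight $0$ and $K_{-1}(B)=0$.
\end{num}

\begin{prop}\label{prop:split}
Let $\E$ be even, and fix a sign. For each $n$, choose a basis $\mathcal B_n$ of the vector space $[L^n_\pm,\E_\pm]$. Then the resulting map
$$
\bigoplus_{n\in\ZZ}\ \bigoplus_{\mathcal B_n}L^n_\pm\to\E_\pm
$$
is an isomorphism.
\end{prop}

\begin{proof}
The assertion is equivalent to the bijectivity of the composition map
$$
\bigoplus_n\ [C,L_\pm^n]\otimes_\QQ[L_\pm^n,\E_\pm]\to[C,\E_\pm]
$$
for every compact $C$. In this form it is stable under sums, retracts and sequential colimits. It holds for $\E=L^b$ by the first half of \eqref{eq:vanishing}. It is stable under extensions because, by the second half, an extension of two sums of objects $L^n_\pm$ is their direct sum.
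\end{proof}

\section{The Borel character}\label{sec:borel}

\subsection{Definition and main theorem}

\begin{num}\label{num:sigma}
Put $\HH_n=L^n$ for $n$ even and $\HH_n=L^n_+$ for $n$ odd. The evident maps $\HH_m\otimes\HH_n\to\HH_{m+n}$ make $\HH=\bigoplus_n\HH_n$ a ring spectrum. It is the target of $\bo_t$ in Theorem \ref{thm:main}.

Let $\tau=[\cH]\in[L^{-1},\KQ]$. Since $\langle-1\rangle\cH\simeq\cH$, the class $\tau$ lies in the plus part. Since $\cH\otimes\cH$ is hyperbolic of rank $4$, we have $\tau^2\kappa=4e_+$. Define $g_n:\HH_n\to\KQ$ by
$$
g_{2k}=\kappa^k,\qquad g_{2k-1}=\tfrac12\,\tau\kappa^k .
$$
Then $g_mg_n=g_{m+n}$, unless $m$ and $n$ are both odd, in which case $g_mg_n=e_+g_{m+n}$. This means that
$$
\sigma=(g_n)_{n\in\ZZ}:\HH\to\KQ
$$
is a morphism of ring spectra. By (B), $f(g_n)=\beta^{2n}$ for all $n$.
\end{num}

\begin{thm}\label{thm:iso}
Over every scheme $S$, the map $\sigma$ is an isomorphism of ring spectra. Its inverse $\bo_t$, with components $\bo_{2n}:\KQ\to\HH_n$, makes the square of Theorem \ref{thm:main}(1) commute.
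\end{thm}

\begin{proof}
Everything is pulled back from $B$, so we may take $S=B$. As $\ZZ[1/2]$ is a principal ideal domain, $KSp_0(B)=\ZZ\,\tau$. The space $e_+\GW(B)_\QQ$ is spanned by hyperbolic forms, hence by $e_+$. The space $e_-\GW(B)_\QQ$ has basis $e_-$ by (D). By periodicity, $[L^n_+,\KQ_+]$ has basis $e_+g_n$ for all $n$, while $[L^n_-,\KQ_-]$ has basis $e_-g_n$ for $n$ even and vanishes for $n$ odd. So $\sigma$ is an isomorphism by Lemma \ref{lm:cells} and Proposition \ref{prop:split}.

On the summand $\HH_n$, the composite $\ch_t\circ f\circ\sigma$ is $\ch_t(\beta^{2n})$. By (C), this is the projection of $\HH_n$ onto the summand $\HM\QQ(2n)[4n]$. Hence the square commutes.
\end{proof}

\subsection{Stable operations}

\begin{num}
Let $S$ be regular and let $\E$ be in $\SH(S)$. An \emph{operation} with values in $\E$ is a natural transformation of pointed sets $KSp_0(X)\to[\Sigma^\infty X_+,\E]_S$ on smooth $S$-schemes $X$. Let $y:\Sigma^\infty\HP^1_+\to L$ be the projection. A \emph{stable operation} is a sequence of operations $\Theta_r$ with values in $L^{2r}\otimes\E$, for $r\geq0$, such that
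\begin{equation}\label{eq:stable}
\Theta_{r+1}(u_1u_2\xi)=y_1y_2\,\Theta_r(\xi)
\end{equation}
on $\HP^1\times\HP^1\times X$, for all $X$ and $\xi$. By \eqref{eq:model}, a map $\KSp_S\to\E$ induces a stable operation, whose terms are additive. For $\E=L^n$, the stable operations form the group $\Hom_{\mathrm{St}}$ of Theorem \ref{thm:main}.
\end{num}

\begin{prop}\label{prop:stable}
For $S$ regular and any $\E$ in $\SH(S)$, every stable operation is induced by a unique map $\KSp_S\to\E$.
\end{prop}

\begin{proof}
Suppose that a sequential colimit $N=\colim N_j$ is a direct sum of compact objects. Then $[N,\E]_S\to\lim_j[N_j,\E]_S$ is bijective. It is surjective by the Milnor sequence, and injective because the inclusion of each compact summand factors through some $N_j$. By Proposition \ref{prop:split} and base change, this applies to $\Sigma^\infty P=\colim\Sigma^\infty P_j$ and to the colimit \eqref{eq:model}.

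The first case shows that the composite
$$
[\Sigma^\infty P,\E]_S\to\{\text{operations with values in }\E\}\to\lim_j\,[\Sigma^\infty P_j,\E]_S
$$
is bijective, the second map being evaluation on the $\xi_j$. That second map is injective. Indeed, by Jouanolou's device \cite[Prop.~4.4]{Wei} and homotopy invariance, an operation is determined by its values on affine schemes, where \ref{num:affine} applies. So operations are the same as maps out of $\Sigma^\infty P$. Under this bijection, \eqref{eq:stable} expresses compatibility with the bonding map $s$, and the second case concludes the proof.
\end{proof}

\begin{thm}\label{thm:operations}
Assertion (2) of Theorem \ref{thm:main} holds. The second isomorphism is evaluation on $L\otimes g_{n-1}$.
\end{thm}

\begin{proof}
The first isomorphism is Proposition \ref{prop:stable}. By Theorem \ref{thm:iso}, for any $S$,
\begin{equation}\label{eq:product}
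[\KSp,L^n]_S=\prod_{m\text{ odd}}[L^m,L^n]_S\times\prod_{m\text{ even}}[L^m_+,L^n_+]_S .
\end{equation}
Now let $S$ be $B$ or the spectrum of a field. It suffices to show that $R_m=[L^m,\un]_S$ vanishes for $m\neq0$, and that $R_0\to\GW(S)_\QQ$ is bijective. Then only the factor $m=n$ remains in \eqref{eq:product}. It is $\GW(S)_\QQ$ or $e_+\GW(S)_\QQ=\QQ$, and its unit is the projection $L\otimes\bo_{2n-2}=\tbo_{2n}$.

By Theorem \ref{thm:iso} again, $\sigma$ gives an isomorphism
$$
\bigoplus_j\,[L^m,\HH_j]_S\xrightarrow{\ \sim\ }[L^m,\KQ]_S .
$$
The summand $j=m$ alone is already mapped onto the target. This is because $\GW(S)_\QQ$ is spanned by the forms $\langle a\rangle$, which come from $R_0$, and $KSp_0(S)=\ZZ\,\tau$. Hence this summand maps isomorphically and all the others vanish. The summand $j=0$ is $R_m$, so both claims follow.
\end{proof}

\begin{rem}
Over any regular base, Proposition \ref{prop:stable} and \eqref{eq:product} describe all stable operations. In general the higher Chow groups $\mathrm{CH}^{2i}(S)_\QQ$, $i>0$, contribute, as they do for $S=\mathbb P^2_\QQ$. So the restriction on $S$ in Theorem \ref{thm:main}(2), which is that of \cite[\S4.4]{DF} without perfectness, cannot simply be dropped.
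\end{rem}

\subsection{The formula in terms of Borel classes}

\begin{num}\label{num:faithful}
Identify $\real L$ with $\QQ[2]$ by means of the class $c_1(\cU^c)$ on $\HP^1(\RR)$. If $\E$ is even, realization gives a bijection
\begin{equation}\label{eq:faithful}
[\E,L^m_-]\xrightarrow{\ \sim\ }H^{2m}(\real\E,\QQ).
\end{equation}
Indeed, Proposition \ref{prop:split} reduces this to $\E=L^n$, where it is \eqref{eq:vanishing}.

Let $b\in[\Sigma^\infty\HP^\infty,L]$ be the class whose plus part is $-c_2(\cU)=\ch_2(\cU)$ and whose minus part realizes to $c_1(\cU^c)$. It restricts to the identity of $L$ on $\HP^1$. For the minus part this is our normalization, and for the plus part it is the relation $\ch_2(\beta^2)=1$. So $b$ is a symplectic orientation of $\un$. It is the only one, because the induction of Lemma \ref{lm:cells} gives $\Sigma^\infty\HP^N$ one cell $L^n$ for each $1\leq n\leq N$, so that $[\Sigma^\infty\HP^N,L_\pm]$ has dimension one. In particular it is the orientation used in \cite{DF}.

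By \cite{PW2,PW3}, $b$ determines Borel classes of symplectic bundles, which satisfy the Whitney formula and the splitting principle. The power sum $p_m$ of the Borel roots is the additive operation with values in $L^m$ which equals $b(\cV)^m$ on bundles $\cV$ of rank $2$. Thus $p_0=\frac12\rk$.
\end{num}

\begin{lm}\label{lm:powersums}
For $X$ smooth affine over $B$ and $\xi\in KSp_0(X)$,
$$
p_m^+(\xi)=\tfrac12\,(2m)!\,\ch_{2m}(\xi),\qquad \real p_m^-(\xi)=m!\,\ch_m(\xi^c).
$$
\end{lm}

\begin{proof}
A symplectic bundle of rank $2$ has algebraic Chern roots $\pm t$, with $t^2=-c_2$. So both identities hold in rank $2$ by the definition of $b$, and by additivity they hold for orthogonal sums of such bundles. The first identity then follows from the symplectic splitting principle. For the second, by \ref{num:affine} it suffices to treat the tautological bundle on $\HGr(r,\infty)$. The orthogonal sum map $(\HP^\infty)^r\to\HGr(r,\infty)$ realizes to $BU(1)^r\to BU(r)$, which is injective on cohomology.
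\end{proof}

\begin{thm}\label{thm:formula}
Assertion (3) of Theorem \ref{thm:main} holds.
\end{thm}

\begin{proof}
We may work over $B$. We first show that the operations \eqref{eq:theta} satisfy
$$
\theta_{m+2}(u_1u_2\xi)=y_1y_2\,\theta_m(\xi).
$$
As in Proposition \ref{prop:stable}, it is enough to take $\xi=\xi_j$. By Lemma \ref{lm:powersums}, $\theta_m^+=\ch_{2m}$. So the plus part of the identity is the multiplicativity of the Chern character, given that $\ch(u)=y$. The minus part is zero on both sides for $m$ even. For $m=2k+1$, it can be checked on real points by \eqref{eq:faithful}, since $\Sigma^\infty(\HP^1\times\HP^1\times P_j)_+$ is even. With $v=\xi^c$ we have $\ch_m(\bar v)=-\ch_m(v)$, and Lemmas \ref{lm:triple} and \ref{lm:powersums} give
\begin{align*}
\real\theta_{m+2}(u_1u_2\xi)
&=(-4)^{-k-1}\ch_{m+2}\big(2x_1x_2(\bar v-v)\big)\\
&=(-4)^{-k}\,c_1(x_1)\,c_1(x_2)\,\ch_m(v)
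=\real\big(y_1y_2\,\theta_m(\xi)\big).
\end{align*}

By Proposition \ref{prop:stable}, the sequences $(\theta_{2r})_r$ and $(\theta_{2r+1})_r$ therefore define maps $\KSp\to\un$ and $\KSp\to L$. Their values on $L\otimes g_{-1}=\frac12[\cH]$ and on $L\otimes g_0=u$ are respectively
$$
\tfrac12\,\theta_0(\cH)=e_+\qquad\text{and}\qquad\theta_1(u)=b|_{\HP^1}=\mathrm{id}_L .
$$
By Theorem \ref{thm:operations}, these maps are $\tbo_0$ and $\tbo_2$. Since $\kappa g_n=g_{n+2}$, the remaining components of $\bo_t$ are their translates under periodicity.

It remains to compare notation with \cite[\S4.4, \S5.1]{DF}. There the Borel character is defined by periodicity from two sequences. The first is $\frac2{(2m)!}p_m^+$ for $m$ even. The second is $p_m/(\psi_6\psi_{10}\cdots\psi_{2m})$ for $m=2k+1$, where, for $n$ odd,
$$
\psi_{2n+4}=(2n+4)(2n+2)\big((2n^2+4n+1)\langle1,-1\rangle+\langle-1\rangle\big).
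$$
This form has plus part $(2n+4)(2n+3)(2n+2)(2n+1)$ and minus part $-4(n+2)(n+1)$. Hence
$$
\psi_6\psi_{10}\cdots\psi_{2m}=\tfrac12(2m)!\,e_++(-4)^k\,m!\,e_- ,
$$
and the two sequences are exactly those of \eqref{eq:theta}.
\end{proof}

\begin{rem}
Formula \eqref{eq:triple} also explains the ternary law that the proof has bypassed. If three symplectic plane bundles have Borel classes $a_1,a_2,a_3$, then in the minus part the Borel roots of their product are the four sums $\pm a_1\pm a_2\pm a_3$ with an odd number of minus signs. Their elementary symmetric functions are
$$
0,\qquad-2\sum_i a_i^2,\qquad-8a_1a_2a_3,\qquad\sum_i a_i^4-2\sum_{i<j}a_i^2a_j^2,
$$
in agreement with the Witt ternary laws of \cite[\S3.2]{DF}.
\end{rem}

\end{document}
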